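\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\newcommand{\br}{\overline{\rho}}
\newcommand{\supt}{\sup_{0\leq t\leq T}}
\newenvironment{pf}{{\it\bfseries Proof.}\ }{\hfill$\Box$\medskip}

\begin{document}
\title{\bf A short proof of global well-posedness for the heat conductive compressible
nematic liquid crystal system under a scaling invariant smallness condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.}\ \ {\small
We give a short proof of the theorem of Li and Tao that the three dimensional heat conductive
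compressible nematic liquid crystal system, with interior and far field vacuum, has a unique global
strong solution when a scaling invariant quantity of the data is small. One pointwise majorant
controls all the nonlinear terms, one bound on the Jacobian of the flow controls all the Lebesgue norms
of the density, and the higher order energy estimates close by absorption. Only the physical
restrictions on the viscosities are needed.}

\section{Introduction}

A nematic liquid crystal flows like a fluid while its molecules keep a preferred direction. In a
simplified form of the theory of Ericksen \cite{E1962} and Leslie \cite{L1968}, a compressible and heat
conducting nematic filling $\mathbb R^3$ obeys
\begin{align}
&\rho_t+\dv(\rho u)=0,\label{mass}\\
&\rho(u_t+u\cdot\nabla u)+\nabla P=\mu\Delta u+(\mu+\lambda)\nabla\dv u-\Delta d\cdot\nabla d,\label{mom}\\
&c_v\rho(\theta_t+u\cdot\nabla\theta)+P\dv u-\kappa\Delta\theta
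=\mathcal Q(\nabla u)+|\Delta d+|\nabla d|^2d|^2,\label{temp}\\
&d_t+u\cdot\nabla d=\Delta d+|\nabla d|^2d.\label{dir}
\end{align}
The unknowns are the density $\rho\geq0$, the velocity $u$, the temperature $\theta$ and the director
$d\in\mathbb S^2$, and
$$
P=R\rho\theta,\qquad c_v=\frac R{\gamma-1},\qquad
\mathcal Q(\nabla u)=\frac\mu2|\nabla u+(\nabla u)^t|^2+\lambda(\dv u)^2 .
$$
The constants $R,\kappa,\mu>0$, $\gamma>1$ and $\lambda\geq-\frac23\mu$ will be called the
\emph{parameters}. We prescribe
\begin{equation}\label{init}
(\rho,u,\theta,d)|_{t=0}=(\rho_0,u_0,\theta_0,d_0).
\end{equation}

The analysis of the incompressible model goes back to Lin \cite{L1989} and Lin and Liu \cite{LL1995}.
For isentropic compressible flows with vacuum, Huang, Wang and Wen \cite{HWW2012} constructed local
strong solutions, and Li, Xu and Zhang \cite{LXZ2018} global ones of small energy. For
(\ref{mass})--(\ref{dir}), local solutions are due to Fan, Li and Nakamura \cite{FLN2018}, and global
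solutions near a constant state to Guo, Xi and Xie \cite{GXX2017}. Liu and Zhong \cite{LZ2021,LZ2021b}
allowed vacuum, with smallness thresholds depending on the data.

The system is invariant under
$(\rho,u,\theta,d)(x,t)\mapsto(\rho,\ell u,\ell^2\theta,d)(\ell x,\ell^2t)$, and it is natural to ask
for a smallness condition with the same invariance. Li \cite{L2020} found one for the full compressible
Navier--Stokes equations, and Li and Tao \cite{LT2023} extended it to (\ref{mass})--(\ref{dir}). Both
papers assume $2\mu>\lambda$. With modified invariant quantities, this assumption was removed by Wen
\cite{W2025} for the Navier--Stokes equations (see also \cite{HXZ2026}) and by L.~Xu and Zhong
\cite{XZ2025} for liquid crystals. Our aim is a simpler proof of the theorem of \cite{LT2023}.

We write $\|\cdot\|_p$ for the norm of $L^p=L^p(\mathbb R^3)$, $\int f\,dx=\int_{\mathbb R^3}f\,dx$, and
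$$
D^{k,r}=\{f\in L^1_{loc}:\nabla^kf\in L^r\},\qquad D^k=D^{k,2},\qquad D^1_0=L^6\cap D^1 .
$$
The dual of $D^1_0$ is $D^{-1}$, and the norm of a tuple is the sum of the norms of its entries. The
material derivative is $\dot f=D_tf=f_t+u\cdot\nabla f$. Repeated indices are summed, and suprema in
time are essential suprema.

\begin{definition}\label{def}
Let $q\in(3,6]$ and $0<T<\infty$. A strong solution on $[0,T]$ is a quadruple $(\rho,u,\theta,d)$ with
$|d|=1$ which satisfies (\ref{mass})--(\ref{init}) almost everywhere and has the regularity
\begin{align*}
&\rho\in C([0,T];H^1\cap W^{1,q}),\qquad \rho_t\in C([0,T];L^2\cap L^q),\\
&(u,\theta)\in C([0,T];D^1_0\cap D^2)\cap L^2(0,T;D^{2,q}),\\
&(u_t,\theta_t)\in L^2(0,T;D^1_0),\qquad(\sqrt\rho u_t,\sqrt\rho\theta_t)\in L^\infty(0,T;L^2),\\
&\nabla d\in C([0,T];H^2)\cap L^2(0,T;H^3),\qquad d_t\in C([0,T];H^1)\cap L^2(0,T;H^2).
\end{align*}
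It is global if this holds for every $T$.
\end{definition}

\begin{theorem}\label{main}
Let $q\in(3,6]$. Suppose that $\rho_0,\theta_0\geq0$, $|d_0|=1$,
\begin{equation}\label{data}
\rho_0\in H^1\cap W^{1,q},\quad\sqrt{\rho_0}\theta_0\in L^2,\quad
(u_0,\theta_0)\in D^1_0\cap D^2,\quad\nabla d_0\in H^2,
\end{equation}
and that, for some $g_1,g_2\in L^2$,
\begin{equation}\label{comp}
\begin{aligned}
-\mu\Delta u_0-(\mu+\lambda)\nabla\dv u_0+R\nabla(\rho_0\theta_0)+\Delta d_0\cdot\nabla d_0
&=\sqrt{\rho_0}g_1,\\
\kappa\Delta\theta_0+\mathcal Q(\nabla u_0)+|\Delta d_0+|\nabla d_0|^2d_0|^2&=\sqrt{\rho_0}g_2.
\end{aligned}
\end{equation}
Put $\br=\|\rho_0\|_\infty+1$, $E_0=\frac12|u_0|^2+c_v\theta_0$ and
$$
\mathcal N_0=\br\big[\|\rho_0\|_3+\br^2(\|\sqrt{\rho_0}u_0\|_2^2+\|\nabla d_0\|_2^2)\big]
\big[\|\nabla u_0\|_2^2+\br(\|\sqrt{\rho_0}E_0\|_2^2+\|\nabla^2d_0\|_2^2)\big].
$$
There is $\varepsilon_0>0$, depending only on the parameters, such that (\ref{mass})--(\ref{init}) has a
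unique global strong solution whenever $\mathcal N_0\leq\varepsilon_0$.
\end{theorem}

\begin{remark}
This is Theorem 1.1 of \cite{LT2023} without the assumption $2\mu>\lambda$. The proof uses only the
smallness of the left hand side of (\ref{N0}) below, which is the analogue of the quantity of
\cite{W2025}. In view of \cite{W2025,XZ2025}, no priority is claimed for either improvement. We know
\cite{XZ2025} only from its abstract, so the comparison of methods below is with
\cite{L2020,LT2023,LZ2021b}.
\end{remark}

Three observations shorten the proof.

(i) \emph{The density needs only one estimate.} The kinetic energy is controlled through
$\|P\|_2\leq C\|\rho\|_3\|\nabla\theta\|_2$, so both $\|\rho\|_3$ and $\|\rho\|_\infty$ must be
propagated. In \cite{L2020,LT2023} the first comes from a nonlocal equation for $\rho^3$, and the second
from an argument along particle paths together with commutator theorems. But the path argument really
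bounds the Jacobian of the flow from below, and hence gives every $L^p$ norm of $\rho$ at once. Its
commutator can be bounded by taking absolute values under the integral sign.

(ii) \emph{One function dominates all the nonlinear terms.} Since $|\nabla d|^2\leq|\Delta d|$, the
function $Z=|\nabla u|+P+|\nabla^2d|$ dominates every stress. If only material derivatives are used, the
errors in the main energy estimate reduce to the single integral $\int Z^2(Z+\br\theta)dx$. The estimate
then closes like Leray's \cite{Leray} for the incompressible equations. The estimates of \cite{LT2023}
for the total energy, for $\int\rho|u|^4dx$ and for $\int|\nabla d|^4dx$ are not needed.

(iii) \emph{The higher order energy estimates are sublinear.} In \cite{LT2023,LZ2021b} the evolution of
$\|\nabla\theta\|_2^2$, corrected by terms of indefinite sign, is coupled to the estimates for $\dot u$
and $\nabla d_t$ through a hierarchy of small weights. We never differentiate $\|\nabla\theta\|_2^2$.
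We use (\ref{temp}) at fixed time, estimate $\dot u$, $d_t$ and $\dot\theta$ in turn by one number
$\Lambda$, and find $\Lambda^2\leq C\Lambda^{3/2}$.

The other tools are borrowed. The use of the effective viscous flux together with material derivatives
is Hoff's \cite{H1995,H1997}. The identity along particle paths comes from Lions \cite{Lions} and
Desjardins \cite{D1997}, and the role of $\|\rho\|_3$ from \cite{L2020}. The differentiated equations in
Section 3 are those of \cite{LT2023}, and the estimate of $\nabla\rho$ follows Huang, Li and Xin
\cite{HLX2011}. Apart from textbook inequalities, we quote only local well-posedness and a logarithmic
inequality of Beale--Kato--Majda type, as \cite{LT2023} also does. No blow-up criterion is used.

Section 2 contains the lower order estimates, which are the only place where smallness enters, and
Section 3 the higher order ones. The theorem is proved in Section 4. Appendix A checks that the
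computations are valid in the class of Definition \ref{def}.

\section{Lower order a priori estimates}

We start from the standard local theory. It is given by the construction of Cho and Kim \cite{CK2006}
for the full Navier--Stokes equations, with the director treated as in Fan, Li and Nakamura
\cite{FLN2018}, who consider the initial boundary value problem. As in \cite{LT2023,LZ2021b}, we take
its whole space form as known. It involves no smallness.

\begin{lemma}[local well-posedness]\label{local}
Let $\rho_0,\theta_0\geq0$ and $|d_0|=1$, let (\ref{data}) and (\ref{comp}) hold, and let
$$
\|\rho_0\|_{H^1\cap W^{1,q}}+\|(\nabla u_0,\nabla\theta_0)\|_{H^1}+\|\nabla d_0\|_{H^2}
+\|(\sqrt{\rho_0}\theta_0,g_1,g_2)\|_2\leq\Phi_0 .
$$
Then (\ref{mass})--(\ref{init}) has a unique strong solution on $[0,T_0]$, where $T_0>0$ depends only
on $\Phi_0$, $q$ and the parameters.
\end{lemma}

Fix a strong solution on $[0,T]$ with data as in Theorem \ref{main}. By Appendix A, $\theta\geq0$, and
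$\|\sqrt\rho u\|_2$ and $\|\sqrt\rho\theta\|_2$ are finite and continuous in $t$. In this section the
positive constants $c,C$ depend only on the parameters, and $O(f)$ denotes a quantity bounded
pointwise by $Cf$.

Set $\nu=2\mu+\lambda$ and
\begin{gather*}
G=\nu\dv u-P,\qquad\omega=\nabla\times u,\qquad
M_{ij}=\partial_id\cdot\partial_jd-\tfrac12|\nabla d|^2\delta_{ij},\\
h=\Delta d+|\nabla d|^2d,\qquad H=\mathcal Q(\nabla u)-P\dv u+|h|^2,\qquad
Z=|\nabla u|+P+|\nabla^2d| .
\end{gather*}
Equations (\ref{mom})--(\ref{dir}) become
\begin{equation}\label{sys}
\rho\dot u+\dv M=\nabla G-\mu\nabla\times\omega,\qquad
c_v\rho\dot\theta=\kappa\Delta\theta+H,\qquad\dot d=h .
\end{equation}
Taking the divergence and the curl of the first equation gives
\begin{equation}\label{ell}
\|(\nabla G,\nabla\omega)\|_p\leq C\|\rho\dot u+\dv M\|_p,\qquad p=2,6 .
\end{equation}
Since $|d|=1$, we have $|\nabla d|^2=-d\cdot\Delta d$. Therefore $h\cdot d=0$ and
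\begin{equation}\label{pt1}
|\nabla d|^2+|h|+|M|+|G|+|\omega|\leq CZ,\qquad|H|\leq CZ^2 .
\end{equation}
Using $D_t\partial_jf=\partial_j\dot f-\partial_ju\cdot\nabla f$ and $\dot\rho=-\rho\dv u$, we obtain
\begin{equation}\label{pt2}
\begin{aligned}
D_t\nabla u&=\nabla\dot u+O(Z^2),&
\dot P&=R\rho\dot\theta+O(Z^2)=(\gamma-1)\kappa\Delta\theta+O(Z^2),\\
D_t\nabla d&=\nabla\Delta d+O(Z^{3/2}),\quad&\dot M&=O(|\nabla d||\nabla^3d|+Z^2).
\end{aligned}
\end{equation}
The Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|f\|_\infty^2\leq C\|\nabla f\|_2\|\nabla f\|_6,\qquad f\in D^1_0,
\end{equation}
and H\"older's inequality show that
\begin{equation}\label{int}
\|u\|_\infty^2+\|\nabla d\|_\infty^2+\|Z\|_3^2\leq C\|Z\|_2\|Z\|_6 .
\end{equation}

As $u\in L^2(0,T;W^{1,\infty})$, its flow $X(\cdot,t)$ is a bi-Lipschitz map of $\mathbb R^3$. Let
$$
\sigma(x,t)=-\int_0^t\dv u(X(x,s),s)\,ds .
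$$
Then $\det\nabla X=e^{-\sigma}$ and $\rho(X(x,t),t)=\rho_0(x)e^{\sigma(x,t)}$, so
$\int\rho^pdx=\int\rho_0^pe^{(p-1)\sigma}dx$. Consequently
\begin{equation}\label{Lp}
\sigma\leq1\quad\Longrightarrow\quad\|\rho(t)\|_p\leq e\|\rho_0\|_p\quad\text{for all }2\leq p\leq\infty .
\end{equation}

The quantities to be estimated are $\sigma$ and
$$
\mathcal A_T=\supt\big(\|\sqrt\rho u\|_2^2+\|\nabla d\|_2^2\big)+\int_0^T\|Z\|_2^2dt,\qquad
\mathcal B_T=\supt B+\int_0^T\mathcal D\,dt,
$$
where
$$
B=\|\nabla u\|_2^2+\br\|\sqrt\rho\theta\|_2^2+\|\nabla^2d\|_2^2,\qquad
\mathcal D=\|\sqrt\rho\dot u\|_2^2+\br\|\nabla\theta\|_2^2+\|\nabla^3d\|_2^2 .
$$
Because $0\leq c_v\theta_0\leq E_0$ and $\br\geq1$, the values at $T=0$ satisfy
\begin{equation}\label{N0}
\br\big(\|\rho_0\|_3+\br^2\mathcal A_0\big)\mathcal B_0\leq C\mathcal N_0 .
\end{equation}
In the next three lemmas we assume that
\begin{equation}\label{hyp}
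\sigma\leq1\ \text{ on }\mathbb R^3\times[0,T],\qquad
\mathcal M_T:=\br^3\mathcal A_T\mathcal B_T\leq\eta .
\end{equation}
Here $\eta\in(0,1)$ is a small number depending only on the parameters, fixed by the proofs of Lemmas
\ref{lemB} and \ref{lemA}. The constants $c,C$ do not depend on it.

Under (\ref{hyp}) we have $\rho\leq e\br$, hence $\|Z\|_2^2\leq CB$, and also
$\|\nabla d\|_3^4\leq C\|\nabla d\|_2^2\|\nabla^2d\|_2^2\leq C\eta$. In particular
$\|\dv M\|_2\leq C\|\nabla d\|_3\|\nabla^2d\|_6\leq C\|\nabla^3d\|_2$. Thus (\ref{ell}), the div-curl
estimate $\|\nabla u\|_6\leq C\|(G,\omega,P)\|_6$ and Sobolev's inequality give
\begin{equation}\label{Z6}
\|(\nabla G,\nabla\omega)\|_2+\br\|\theta\|_6+\|Z\|_6\leq C(\br\mathcal D)^{1/2}.
\end{equation}

\begin{lemma}\label{lemB}
Under (\ref{hyp}), $\mathcal B_T\leq C\mathcal B_0$.
\end{lemma}

\begin{pf}
Let $\varphi=\frac1{2\nu}G^2+\frac\mu2|\omega|^2-M:\nabla u$. By (\ref{pt1}) and (\ref{pt2}),
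$$
\dot\varphi=\big[G\dv\dot u+\mu\,\omega\cdot(\nabla\times\dot u)-M:\nabla\dot u\big]
-\frac{(\gamma-1)\kappa}\nu G\Delta\theta+O\big(Z^{3/2}|\nabla^3d|+Z^3\big).
$$
Testing the first equation of (\ref{sys}) with $\dot u$ shows that the bracket has integral
$-\|\sqrt\rho\dot u\|_2^2$. Since $\frac d{dt}\int\varphi\,dx=\int(\dot\varphi+\varphi\dv u)dx$ and
$\varphi\dv u=O(Z^3)$,
\begin{equation}\label{Bu}
\frac d{dt}\int\varphi\,dx+\|\sqrt\rho\dot u\|_2^2
\leq C\|\nabla G\|_2\|\nabla\theta\|_2+\|\nabla^3d\|_2^2+C\int Z^3dx .
\end{equation}
By (\ref{Z6}), the first term on the right is at most $\frac14\mathcal D+C\br\|\nabla\theta\|_2^2$.
Testing the second equation of (\ref{sys}) with $\theta$ gives
\begin{equation}\label{Bt}
c_v\frac d{dt}\|\sqrt\rho\theta\|_2^2+2\kappa\|\nabla\theta\|_2^2\leq C\int Z^2\theta\,dx .
\end{equation}
For the director, $D_t\nabla^2d=\nabla D_t\nabla d+O(Z^2)$, so an integration by parts yields
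$$
\frac d{dt}\|\nabla^2d\|_2^2=-2\int\nabla\Delta d:D_t\nabla d\,dx+\int O(Z^3)dx .
$$
By (\ref{pt2}) and $\|\nabla\Delta d\|_2=\|\nabla^3d\|_2$, it follows that
\begin{equation}\label{Bd}
\frac d{dt}\|\nabla^2d\|_2^2+\|\nabla^3d\|_2^2\leq C\int Z^3dx .
\end{equation}

Put $\widetilde B=\int\varphi\,dx+K(c_v\br\|\sqrt\rho\theta\|_2^2+\|\nabla^2d\|_2^2)$. The identity
$\|\nabla u\|_2^2=\|\dv u\|_2^2+\|\omega\|_2^2$ gives
$\int\varphi\,dx\geq c\|\nabla u\|_2^2-C\|(P,M)\|_2^2$. Hence, for $K$ large depending only on the
parameters, $cB\leq\widetilde B\leq CB$, and (\ref{Bu})--(\ref{Bd}) add up to
\begin{align*}
\frac{d\widetilde B}{dt}+\frac34\mathcal D&\leq C\int Z^2(Z+\br\theta)dx
\leq C\|Z\|_2\|Z\|_3\|Z+\br\theta\|_6\\
&\leq C\|Z\|_2^{3/2}(\br\mathcal D)^{3/4}\leq\frac14\mathcal D+C\br^3\|Z\|_2^6,
\end{align*}
where we used (\ref{int}) and (\ref{Z6}). As $\int_0^T\|Z\|_2^6dt\leq C\mathcal A_T\mathcal B_T^2$,
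integration in time gives $\mathcal B_T\leq C\mathcal B_0+C\eta\mathcal B_T$. The last term is absorbed
for small $\eta$.
\end{pf}

\begin{lemma}\label{lemA}
Under (\ref{hyp}), $\mathcal A_T\leq C\big(\mathcal A_0+\br^{-1}\|\rho_0\|_3^2\mathcal B_T\big)$.
\end{lemma}

\begin{pf}
Test (\ref{mom}) with $u$ and (\ref{dir}) with $-\Delta d$, and add. The coupling terms cancel, and
$\mu+\lambda>0$, so
$$
\frac12\frac d{dt}\big(\|\sqrt\rho u\|_2^2+\|\nabla d\|_2^2\big)+\mu\|\nabla u\|_2^2+\|\nabla^2d\|_2^2
\leq\int P\dv u\,dx+\|\nabla d\|_4^4 .
$$
The last term is at most $\|\nabla d\|_3^2\|\nabla d\|_6^2\leq C\eta^{1/2}\|\nabla^2d\|_2^2$ and is
absorbed for small $\eta$. By (\ref{Lp}) with $p=3$,
$$
\frac d{dt}\big(\|\sqrt\rho u\|_2^2+\|\nabla d\|_2^2\big)+c\|Z\|_2^2\leq C\|P\|_2^2
\leq C\|\rho\|_3^2\|\theta\|_6^2\leq C\br^{-1}\|\rho_0\|_3^2\mathcal D .
$$
It remains to integrate in time.
\end{pf}

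\begin{lemma}\label{lemS}
Under (\ref{hyp}), $\sigma\leq C\mathcal M_T^{1/4}$ on $\mathbb R^3\times[0,T]$.
\end{lemma}

\begin{pf}
Let $\Gamma(x)=-1/(4\pi|x|)$, $\mathcal R_{ij}=\partial_i\partial_j\Delta^{-1}$ and
$\psi=\Delta^{-1}\dv(\rho u)=\partial_i\Gamma*(\rho u_i)$. Apply $\Delta^{-1}\dv$ to the first equation of
(\ref{sys}), with $\rho\dot u=(\rho u)_t+\dv(\rho u\otimes u)$. This gives
$G=\dot\psi+\mathcal C+\mathcal R_{ij}M_{ij}$, where
$$
\mathcal C=u_j\mathcal R_{ij}(\rho u_i)-\mathcal R_{ij}(\rho u_iu_j)
=\int\partial_i\partial_j\Gamma(x-y)\big(u_j(x)-u_j(y)\big)(\rho u_i)(y)\,dy .
$$
Since $-\nu\dv u=-G-P\leq-G$, integration along a particle path yields
\begin{equation}\label{path}
\nu\sigma\leq2\supt\|\psi\|_\infty
+\int_0^T\big(\|\mathcal C\|_\infty+\|\mathcal R_{ij}M_{ij}\|_\infty\big)dt .
\end{equation}

The kernels of $\psi$ and $\mathcal C$ are $O(|x-y|^{-2})$ and $O(|x-y|^{-3})$. Split both integrals at
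$|x-y|=r$ and use H\"older's inequality. In $\mathcal C$, bound $|u(x)-u(y)|$ by
$C\|\nabla u\|_6|x-y|^{1/2}$ in the inner region (Morrey's inequality) and by $2\|u\|_\infty$ in the
outer one. We get
$$
|\psi|\leq C\big(r^{1/2}\|\rho u\|_6+r^{-1/2}\|\rho u\|_2\big),\qquad
|\mathcal C|\leq C\br\|u\|_\infty\big(r^{1/2}\|\nabla u\|_6+r^{-1/2}\|u\|_6\big).
$$
Optimizing each bound in $r$ and using (\ref{int}), we find
$$
\|\psi\|_\infty^4\leq C\|\rho u\|_2^2\|\rho u\|_6^2\leq C\mathcal M_T,\qquad
\|\mathcal C\|_\infty\leq C\br\|Z\|_2\|Z\|_6 .
$$
Next, $|\nabla M|\leq C|\nabla d|Z$, and $\mathcal R_{ij}$ is bounded on $L^2$ and $L^6$. So (\ref{GN})
and (\ref{int}) give
$$
\|\mathcal R_{ij}M_{ij}\|_\infty\leq C\|\nabla M\|_2^{1/2}\|\nabla M\|_6^{1/2}\leq C\|Z\|_2\|Z\|_6 .
$$
By (\ref{Z6}), the integral in (\ref{path}) is at most
$C\br\mathcal A_T^{1/2}(\br\mathcal B_T)^{1/2}=C\mathcal M_T^{1/2}\leq C\mathcal M_T^{1/4}$.
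\end{pf}

\begin{proposition}\label{prop}
There is $\varepsilon_0>0$, depending only on the parameters, such that $\mathcal N_0\leq\varepsilon_0$
implies (\ref{hyp}). In that case (\ref{Z6}) holds, and
\begin{equation}\label{low}
\supt\big(\|\rho\|_{L^2\cap L^\infty}+\|(\sqrt\rho\theta,\nabla d,Z)\|_2\big)
+\int_0^T\big(\|Z\|_2^2+\|Z\|_6^2+\mathcal D\big)dt\leq C_0,
\end{equation}
where $C_0$ depends on the parameters and the data but not on $T$.
\end{proposition}

\begin{pf}
Suppose that (\ref{hyp}) holds with $T$ replaced by some $\tau\leq T$. By Lemmas \ref{lemB} and
\ref{lemA} and (\ref{N0}),
$$
\mathcal M_\tau\leq C\big(\br^3\mathcal A_0\mathcal B_0+\br^2\|\rho_0\|_3^2\mathcal B_0^2\big)
\leq C(\mathcal N_0+\mathcal N_0^2).
$$
For small $\varepsilon_0$, this and Lemma \ref{lemS} give $\mathcal M_\tau\leq\eta/2$ and
$\sigma\leq1/2$ up to time $\tau$. These improved bounds also hold for $\tau=0$. Both $\mathcal M_\tau$
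and $\sup_x\sigma(x,\tau)$ are continuous in $\tau$, the latter because $\dv u\in L^1(0,T;L^\infty)$.
Hence (\ref{hyp}) holds up to $T$. Now (\ref{low}) follows from (\ref{Lp}), (\ref{Z6}) and Lemmas
\ref{lemB} and \ref{lemA}.
\end{pf}

\section{Higher order a priori estimates}

Assume $\mathcal N_0\leq\varepsilon_0$. From now on $C$ may also depend on $q$ and the initial data, but
not on $T$, and we use (\ref{low}) freely. The numbers
$$
m=1+\supt\|Z\|_6,\qquad
S=\Big(\supt\|\sqrt\rho\dot\theta\|_2^2+\int_0^T\|\nabla\dot\theta\|_2^2dt\Big)^{1/2},\qquad\Lambda=m+S
$$
are finite for a strong solution. We shall prove that $m^2\leq C\Lambda$ and $S^2\leq Cm\Lambda$.

By (\ref{pt1}), $\|H\|_{6/5}\leq C\|Z\|_2\|Z\|_3$, and by (\ref{dir}),
$\nabla d_t-\nabla\Delta d=O((|u|+|\nabla d|)Z)$. Thus (\ref{int}) shows that
$$
z(t):=\|u\|_\infty^2+\|\nabla d\|_\infty^2+\|Z\|_3^2+\|H\|_{6/5}^2+\|\nabla d_t-\nabla\Delta d\|_2^2
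\leq C\|Z\|_2\|Z\|_6,
$$
and therefore
\begin{equation}\label{z}
\supt z\leq Cm,\qquad\int_0^T\big(z+\|\nabla d_t\|_2^2\big)dt\leq C .
\end{equation}

We differentiate the equations with the operator $\mathcal Tf=f_t+\dv(uf)=\dot f+f\dv u$. From
$\mathcal T\partial_jf=\partial_j\mathcal Tf-\dv(f\partial_ju)$ and from (\ref{mass}), respectively,
\begin{equation}\label{T}
\mathcal T\dv F=\dv\big(\dot F+O(Z|F|)\big),\qquad
\frac d{dt}\|\sqrt\rho v\|_2^2=2\langle\mathcal T(\rho v),v\rangle .
\end{equation}
Appendix A justifies the second identity for $v=\dot u,\dot\theta$, and shows that the initial value of
$\|\sqrt\rho v\|_2^2$ is finite and independent of $T$.

\begin{lemma}\label{lem31}
We have
$$
\supt\|\nabla\theta\|_2^2+\int_0^T\|(Z^2,\dot M,\sqrt\rho\dot\theta,\nabla^2\theta)\|_2^2dt\leq C\Lambda .
$$
\end{lemma}

\begin{pf}
The bounds for $Z^2$ and $\dot M$ follow from (\ref{pt2}), because
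$$
\|Z^2\|_2^2\leq\|Z\|_2\|Z\|_6^3\leq Cm\|Z\|_6^2,\qquad
\|\nabla d\|_\infty^2\|\nabla^3d\|_2^2\leq Cm\mathcal D .
$$
At a fixed time, test $c_v\rho\dot\theta=\kappa\Delta\theta+H$ with $\theta$ and with $\dot\theta$:
\begin{align*}
\kappa\|\nabla\theta\|_2^2&=\int(H-c_v\rho\dot\theta)\theta\,dx\leq Cz^{1/2}\|\nabla\theta\|_2+CS,\\
c_v\|\sqrt\rho\dot\theta\|_2^2&=\int(H\dot\theta-\kappa\nabla\theta\cdot\nabla\dot\theta)dx
\leq C(z+\mathcal D)^{1/2}\|\nabla\dot\theta\|_2 .
\end{align*}
By (\ref{z}), the first line gives $\|\nabla\theta\|_2^2\leq C\Lambda$, and the second gives
$\int_0^T\|\sqrt\rho\dot\theta\|_2^2dt\leq CS$. Finally, the same equation implies
\begin{equation}\label{theta2}
\|\nabla^2\theta\|_2\leq C\|(\sqrt\rho\dot\theta,Z^2)\|_2 ,
\end{equation}
which bounds the remaining term.
\end{pf}

\begin{lemma}\label{lem32}
We have
$$
m^2+\supt\|(\sqrt\rho\dot u,\nabla^3d)\|_2^2+\int_0^T\|(\nabla\dot u,\Delta d_t)\|_2^2dt\leq C\Lambda .
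$$
\end{lemma}

\begin{pf}
Write (\ref{mom}) as $\rho\dot u=\dv F$, with $F=\mu\nabla u+((\mu+\lambda)\dv u-P)I-M=O(Z)$. By
(\ref{T}) and (\ref{pt2}),
\begin{equation}\label{udot}
\mathcal T(\rho\dot u)=\mu\Delta\dot u+(\mu+\lambda)\nabla\dv\dot u
+\dv O\big(Z^2+\rho|\dot\theta|+|\dot M|\big).
\end{equation}
Testing with $\dot u$ gives
$\frac d{dt}\|\sqrt\rho\dot u\|_2^2+\mu\|\nabla\dot u\|_2^2\leq C\|(Z^2,\sqrt\rho\dot\theta,\dot M)\|_2^2$,
and Lemma \ref{lem31} yields both bounds for $\dot u$.

Next, differentiate (\ref{dir}) in time:
$$
d_{tt}-\Delta d_t=f:=-(\dot u-u\cdot\nabla u)\cdot\nabla d-u\cdot\nabla d_t
+2(\nabla d:\nabla d_t)d+|\nabla d|^2d_t .
$$
Testing with $-\Delta d_t$ gives $\frac d{dt}\|\nabla d_t\|_2^2+\|\Delta d_t\|_2^2\leq\|f\|_2^2$, where
\begin{align*}
\|f\|_2&\leq C\big(\|\dot u\|_6\|\nabla d\|_3+\|u\|_6\|\nabla u\|_6\|\nabla d\|_6
+z^{1/2}\|\nabla d_t\|_2+\|\nabla d\|_6^2\|d_t\|_6\big)\\
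&\leq C\big(\|\nabla\dot u\|_2+\|Z\|_6+m^{1/2}\|\nabla d_t\|_2\big).
\end{align*}
By (\ref{z}) and the bound for $\nabla\dot u$, we get
$\sup_t\|\nabla d_t\|_2^2+\int_0^T\|\Delta d_t\|_2^2dt\leq C\Lambda$. Hence
$\|\nabla^3d\|_2^2\leq2\|\nabla d_t\|_2^2+2z\leq C\Lambda$. All three terms of $\mathcal D$ are now
bounded by $C\Lambda$, so (\ref{Z6}) gives $m^2\leq C\Lambda$.
\end{pf}

\begin{lemma}\label{lem33}
We have $S^2\leq Cm\Lambda$.
\end{lemma}

\begin{pf}
Apply $\mathcal T$ to $c_v\rho\dot\theta=\kappa\Delta\theta+H$. By (\ref{T}), (\ref{pt2}) and
$h\cdot d=0$, respectively,
\begin{align*}
\mathcal T\Delta\theta&=\Delta\dot\theta+\dv O(Z|\nabla\theta|),\\
\mathcal T\big(\mathcal Q(\nabla u)-P\dv u\big)&=O\big(Z(|\nabla\dot u|+\rho|\dot\theta|+Z^2)\big),\\
\mathcal T|h|^2&=\dv(u|h|^2)+2h\cdot(\Delta d_t+|\nabla d|^2d_t).
\end{align*}
Therefore
\begin{equation}\label{tdot}
c_v\mathcal T(\rho\dot\theta)=\kappa\Delta\dot\theta+\dv O(Zf_1)+O(Zf_2),
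\end{equation}
where
$$
f_1=|\nabla\theta|+|u|Z,\qquad f_2=|\nabla\dot u|+\rho|\dot\theta|+Z^2+|\Delta d_t|+|\nabla d|^2|d_t| .
$$
Testing with $\dot\theta$, we obtain
$$
c_v\frac d{dt}\|\sqrt\rho\dot\theta\|_2^2+\kappa\|\nabla\dot\theta\|_2^2
\leq C\big(\|Zf_1\|_2^2+\|Zf_2\|_{6/5}^2\big)\leq C\|Z\|_3^2\big(\|f_1\|_6^2+\|f_2\|_2^2\big).
$$
Here $\|f_1\|_6^2\leq C(\|\nabla^2\theta\|_2^2+m\|Z\|_6^2)$ and
$\||\nabla d|^2d_t\|_2\leq C\|\nabla d_t\|_2$. So (\ref{z}) and Lemmas \ref{lem31} and \ref{lem32} give
$\int_0^T(\|f_1\|_6^2+\|f_2\|_2^2)dt\leq C\Lambda$. Since $\|Z\|_3^2\leq Cm$, the lemma follows.
\end{pf}

The last two lemmas give $\Lambda^2\leq2m^2+2S^2\leq C\Lambda^{3/2}$, that is, $\Lambda\leq C$. Inserting
this into Lemmas \ref{lem31} and \ref{lem32} and into (\ref{theta2}), we arrive at the following.

\begin{corollary}\label{cor}
With $C$ independent of $T$,
$$
\supt\big(\|Z\|_6+\|\nabla\theta\|_{H^1}+\|\nabla d\|_{H^2}
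+\|(\sqrt\rho\dot u,\sqrt\rho\dot\theta)\|_2\big)+\int_0^T\|\nabla\dot u\|_2^2dt\leq C .
$$
\end{corollary}

It remains to bound $\nabla\rho$ and $\nabla^2u$. We use the following inequality
\cite[Lemma 2.3]{HLX2011}: if $3<q<\infty$ and $\nabla u\in L^2\cap W^{1,q}$, then
\begin{equation}\label{BKM}
\|\nabla u\|_\infty\leq C_q\big(\|\dv u\|_\infty+\|\nabla\times u\|_\infty\big)
\log\big(e+\|\nabla^2u\|_q\big)+C_q\big(1+\|\nabla u\|_2\big).
\end{equation}

\begin{lemma}\label{lem34}
We have
$$
\supt\big(\|\rho\|_{H^1\cap W^{1,q}}+\|\nabla^2u\|_2\big)\leq C\exp\big(e^{C(1+T)}\big).
$$
\end{lemma}

\begin{pf}
Let $g=1+\|\nabla\dot u\|_2$ and $y=e+\|\nabla\rho\|_2+\|\nabla\rho\|_q$. For $2\leq p\leq6$, Corollary
\ref{cor} gives
$$
\|\theta\|_\infty+\|\nabla\theta\|_p+\|\dv M\|_p\leq C,\qquad\|\rho\dot u\|_p\leq Cg .
$$
By (\ref{ell}) and (\ref{GN}), $\|(\dv u,\omega)\|_\infty\leq C\|(G,\omega,P)\|_\infty\leq Cg$. The $L^p$
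estimate for the Lam\'e system (\ref{mom}) gives
\begin{equation}\label{u2}
\|\nabla^2u\|_p\leq C\big(1+\|\rho\dot u\|_p+\|\nabla\rho\|_p\big)\leq Cgy,\qquad p=2,q .
\end{equation}
Hence $\|\nabla u\|_\infty\leq Cg^2\log y$ by (\ref{BKM}). The usual $L^p$ estimate for the gradient of
(\ref{mass}) now reads
$$
y'\leq C\|\nabla u\|_\infty y+C\|\rho\|_\infty\big(\|\nabla^2u\|_2+\|\nabla^2u\|_q\big)\leq Cg^2y\log y .
$$
As $\int_0^Tg^2dt\leq C(1+T)$, we get $\log\log y\leq C(1+T)$. The first inequality in (\ref{u2}), with
$p=2$, then bounds $\|\nabla^2u\|_2$.
\end{pf}

\section{Proof of Theorem \ref{main}}

\begin{pf}
Take $\varepsilon_0$ from Proposition \ref{prop}. By Lemma \ref{local} there is a unique strong solution
on a maximal interval $[0,T^*)$. Suppose that $T^*<\infty$. For almost every $t<T^*$, equations
(\ref{mom}) and (\ref{temp}) say that $(\rho,u,\theta,d)(t)$ satisfies (\ref{comp}) with
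$$
g_1=-\sqrt\rho\,\dot u,\qquad g_2=\sqrt\rho\,(c_v\dot\theta+R\theta\dv u).
$$
Moreover $\rho(t),\theta(t)\geq0$. By (\ref{low}), Corollary \ref{cor} and Lemma \ref{lem34}, these states
satisfy the hypotheses of Lemma \ref{local} with one and the same $\Phi_0$. Let $T_0$ be the
corresponding existence time, and restart from such a $t>T^*-T_0$. By uniqueness the new solution agrees
with the old one on $[t,T^*)$, so it extends the old one beyond $T^*$. This contradicts maximality.
Therefore $T^*=\infty$.
\end{pf}

\section*{Appendix A}

We record why the computations above are valid for strong solutions. Definition \ref{def} implies
$u\cdot\nabla u,\,u\cdot\nabla\theta\in L^\infty(0,T;H^1)$, so
$$
(\dot u,\dot\theta)\in L^2(0,T;D^1_0),\qquad(\sqrt\rho\dot u,\sqrt\rho\dot\theta)\in L^\infty(0,T;L^2).
$$
It also implies that $\nabla u$, $\nabla\theta$, $P$, $M$ and $\nabla^2d$ belong to
$H^1(\mathbb R^3\times(0,T))$, which suffices for the product rules we used. Further,
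$\rho u\in C([0,T];H^1\cap W^{1,q})$ and $(\rho u)_t\in L^2(0,T;L^2\cap L^q)$. Hence $\nabla\psi$ and
$\psi_t$ are square integrable in time with values in the bounded continuous functions, and $\psi$ may be
differentiated along every particle path. Finally, suppose that $\sqrt\rho w\in L^2$ and
$\rho w\in D^{-1}$. Cutting off and mollifying $v$ shows that
$\langle\rho w,v\rangle=\int\rho w\cdot v\,dx$ for all $v\in D^1_0$ with $\sqrt\rho v\in L^2$. This
justifies the tests at fixed time.

\emph{Weighted norms and the sign of $\theta$.} Let $v=u$ or $v=\theta$. Then $\sqrt{\rho_0}v(0)\in L^2$,
by the finiteness of $\mathcal N_0$ or by (\ref{data}). The function $\sqrt{\rho_0(x)}\,v(X(x,t),t)$ has
$L^2$ norm $\|\sqrt\rho v\|_2$, and its time derivative has $L^2$ norm $\|\sqrt\rho\dot v\|_2$. So it is
Lipschitz in $t$ with values in $L^2$, and
$\frac d{dt}\|\sqrt\rho v\|_2^2=2\int\rho v\cdot\dot v\,dx$. The same applies to
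$\theta_-=\min\{\theta,0\}$. Since $\mathcal Q\geq0$, testing (\ref{temp}) with $\theta_-$ gives
$$
\frac{c_v}2\frac d{dt}\|\sqrt\rho\theta_-\|_2^2+\kappa\|\nabla\theta_-\|_2^2
\leq R\|\dv u\|_\infty\|\sqrt\rho\theta_-\|_2^2 .
$$
By Gr\"onwall's inequality, $\sqrt\rho\theta_-=0$ and $\nabla\theta_-=0$. As $\theta_-\in L^6$, we conclude
that $\theta\geq0$.

\emph{The second identity in (\ref{T}).} Let $v=\dot u$ or $v=\dot\theta$. The right hand sides of
(\ref{udot}) and (\ref{tdot}) lie in $L^2(0,T;D^{-1})$. Also $\rho u\in C([0,T];L^3)$ and
$\rho_t=-\dv(\rho u)\in C([0,T];L^{3/2})$. In particular $(\rho v)_t\in L^2(0,T;D^{-1})$. If the
superscript $\tau$ denotes translation in time by $\tau$, then
$$
\int\big(\rho^\tau|v^\tau|^2-\rho|v|^2\big)dx
=\big\langle\rho^\tau v^\tau-\rho v,\,v^\tau+v\big\rangle-\int(\rho^\tau-\rho)\,v^\tau\cdot v\,dx .
$$
Divide by $\tau$ and let $\tau\to0$. The right hand side converges in $L^1_{loc}(0,T)$ to
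$$
2\langle(\rho v)_t,v\rangle-\int\rho_t|v|^2dx=2\langle\mathcal T(\rho v),v\rangle\in L^1(0,T).
$$
Thus $\|\sqrt\rho v\|_2^2$ agrees almost everywhere with an absolutely continuous function on $[0,T]$
that has the stated derivative. Its value at $t=0$ is finite. It is determined by the solution on an
arbitrarily short initial interval, and so does not depend on $T$.

\end{document}
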